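\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\VR}{V_\mathrm{R}}
\newcommand{\tauS}{\tau_\mathrm{s}}
\newcommand{\lS}{l_\mathrm{s}}
\newcommand{\Ek}{\mathcal{E}_k}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[Elastic scattering time at arbitrary speckle strength]{Ultracold atoms in laser speckle potentials: convergent expansion and exact sum rules for the elastic scattering time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the elastic scattering of matter waves in laser speckle disorder that hold throughout the strong scattering regime. Signoles \emph{et al.} \textit{New J. Phys.} \textbf{21} 105002 (2019) found that both low-order and self-consistent Born approximations fail there, and the semiclassical and landscape theories that go further are asymptotic or conjectural. Here we continue the disorder amplitude $\VR$ to complex values. This first turns the Born series into an expansion in powers of $i\VR t/(2\hbar+i\VR t)$, whose coefficients are explicit integrals. We prove that it converges geometrically to the exact survival amplitude, from which the scattering time is extracted, for attractive and repulsive disorder of any strength, at any momentum and in any dimension. We then show that the self-energy obeys $\int\rmd\VR\,(-\im\Sigma)/\VR^2=\pi$, whatever the energy, momentum and spatial correlations. A sharp inequality of the same form constrains the measured decay, and the Born and self-consistent Born rates violate it. Finally, for almost every $\VR$ the decay is ultimately slower than any exponential, even for attractive disorder, whose spectrum has no lower bound.
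\end{abstract}

\maketitle

\section{Introduction}

Laser speckle provides ultracold atoms with a random potential whose statistics are known exactly, and it has become a standard tool for studying coherent transport and Anderson localization~\cite{Kuhn2007,Billy2008}. The most elementary quantity in these studies is the elastic scattering time $\tauS$, over which a plane wave loses its population. It is governed by the same averaged Green function as the spectral function, which is needed to interpret localization experiments.

For weak scattering, $\tauS$ follows from the Fermi golden rule. Richard \emph{et al.}~\cite{Richard2019} measured it well beyond that regime and found that, for speckle, the golden rule already fails at $k\lS\approx40$ ($k$: wave number, $\lS$: mean free path). Signoles \emph{et al.}~\cite{Signoles2019} then tested the usual improvements. The self-consistent Born approximation (SCBA) works well for Gaussian-distributed disorder but not for speckle. The second order Born term helps only in a narrow range, and the divergence of the Born series led them to regard perturbation theory as intrinsically limited. To account for the speckle data they had to use measured spectral functions~\cite{Volchkov2018}.

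Other theories describe part of the strong scattering regime. The Wigner--Weyl expansion of Trappe \emph{et al.}~\cite{Trappe2015} and the harmonic approximation of Prat \emph{et al.}~\cite{Prat2016} require $|\VR|$ to be much larger than the correlation energy $E_\sigma$. The coherent potential approximation~\cite{Pasek2015} and the landscape formula of Pelletier \emph{et al.}~\cite{Pelletier2022} apply more widely, but come without control of the error. The experiment covers roughly $0.1<|\VR|/E_\sigma<8$. To our knowledge, no analytical theory has been proved to reach the exact answer across such a range.

Here we give such a theory. It rests on two properties of a speckle potential: it has a fixed sign, and its distribution has an exponential tail. They make the averaged propagator an analytic function of $\VR$ in a half-plane containing all physical values, attractive and repulsive. A first consequence is that the Born coefficients can be rearranged into a series that converges for all parameters. A second is a pair of sum rules over the disorder amplitude, which contain no microscopic parameter. A third is that exponential decay can only be transient. These results are analytical, and we report no numerical evaluation of the series.

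The tools have been used in other contexts. Conformal maps of the coupling constant serve to resum real-time expansions in many-body physics~\cite{Bertrand2019}. Analyticity in the contrast underlies the theory of composite media~\cite{Bergman1978,Golden1983}, and sum rules of the Herglotz type are familiar for the frequency response of passive systems~\cite{Bernland2011}. Subharmonicity in a complex coupling has been applied to deterministic Schr\"odinger evolutions~\cite{Denisov2008}. For imaginary $\VR$, our equation is a linear amplifier driven by a squared Gaussian field. Mounaix, Collet and Lebowitz~\cite{Mounaix2006} determined the coupling at which its moments diverge, for finitely many modes on a torus. We prove directly the estimate needed here.

The paper proceeds as follows. Section~\ref{sec:amplitude} introduces the survival amplitude, its analytic properties and its Born coefficients. Section~\ref{sec:series} constructs the convergent expansion. Section~\ref{sec:rules} derives the sum rules and the long-time behavior. The longer proofs are given in the appendices.

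\section{Survival amplitude for complex disorder amplitudes}
\label{sec:amplitude}

This section collects the definitions and the few properties on which all later results rely. We set $\hbar=m=\sigma=1$, with $m$ the atomic mass and $\sigma$ the correlation length, so that energies are in units of $E_\sigma=\hbar^2/m\sigma^2$.

\subsection{Model and definitions of the scattering rate}

We consider an infinite system in $d$ dimensions, with
\begin{equation}
H=T+\VR W(\bfr),\qquad T=-\nabla^2/2,\qquad W=|\psi|^2 .
\end{equation}
The amplitude $\VR$ is positive for repulsive and negative for attractive disorder. The field $\psi$ is a centered, stationary, circular complex Gaussian field with
\begin{equation}
\overline{\psi(\bfr)\psi^*(\bfr')}=\int S(\rmd\bfq)\,\rme^{i\bfq\cdot(\bfr-\bfr')},
\end{equation}
where the overline is the disorder average and $S$ is a probability measure with finite moments of all orders. The model of Ref.~\cite{Signoles2019} has $d=2$ and $S(\rmd\bfq)=(2\pi)^{-d/2}\rme^{-q^2/2}\rmd\bfq$, so that the covariance of the potential is $\VR^2\rme^{-r^2}$.

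It is useful to give the kinetic and potential terms independent coefficients. We define $\Phi$ by
\begin{equation}
\overline{\langle\bfk'|\rme^{-itT-xW}|\bfk\rangle}=\delta(\bfk-\bfk')\,\Phi(t,x),
\label{eq:Phi}
\end{equation}
leaving its dependence on $\bfk$ implicit. The physical survival amplitude is obtained at $x=i\VR t$. The population of the initial state, once the scattered background is removed, and its mean decay rate up to time $t$ are
\begin{equation}
\tilde n(t)=|\Phi(t,i\VR t)|^2,\qquad \Gamma(t,\VR)=-\frac{1}{t}\ln\tilde n(t).
\end{equation}
An exponential decay corresponds to $\Gamma=1/\tauS$. In the energy domain, with $\Ek=k^2/2$ and $\im z>0$, the averaged Green function and the self-energy are given by
\begin{equation}
\bar G(z)=-i\int_0^\infty\rmd t\,\rme^{izt}\,\Phi(t,i\VR t)=\frac{1}{z-\Ek-\VR-\Sigma}.
\label{eq:G}
\end{equation}
The quantity $-\im\bar G/\pi$ is the spectral function at energy $\re z$, measured with resolution $\im z$. The rate that Born-type approximations estimate is $\gamma=-2\,\im\Sigma$.

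\subsection{Analytic properties}

In \ref{app:bounds} we construct $\Phi$ in the domain $\im t\le0$, $\re x>-1$. We show that it is continuous in $(t,x,\bfk)$, analytic in $x$, and analytic in $t$ for $\im t<0$. It satisfies two bounds. When $\re x\ge0$, the potential can only absorb particles, because $W\ge0$, and
\begin{equation}
|\Phi(t,x)|\le1 .
\label{eq:contraction}
\end{equation}
When $\re x<0$ the potential amplifies the wave, but bright spots are rare enough for the average to remain finite. With $a=\max(0,-\re x)<1$,
\begin{equation}
|\Phi(t,x)|\le C\,\frac{(1+|t|+|x|)^{4d+3}}{(1-a)^{5d+4}} .
\label{eq:growth}
\end{equation}
Here and below, $C$ denotes constants that may depend on $d$, $S$ and $\bfk$, but not on $t$ or $\VR$. The half-plane cannot be enlarged for all $t$, since the classical limit
\begin{equation}
\Phi(0,x)=\overline{\rme^{-xW}}=\frac{1}{1+x}
\label{eq:classical}
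\end{equation}
has a pole at $x=-1$.

\subsection{Born coefficients to all orders}
\label{subsec:born}

For real $t$ we write the Born series in the time domain as
\begin{equation}
\rme^{i\Ek t}\,\Phi(t,x)=\sum_{n\ge0}(-x)^n\mu_n(t),\qquad \mu_0=\mu_1=1 .
\label{eq:born}
\end{equation}
The $n$th term of the Dyson expansion contains $n$ factors $W$, inserted at times $s_jt$ with $s_j\in[0,1]$. Wick's theorem pairs the field $\psi$ of insertion $j$ with the field $\psi^*$ of insertion $\pi(j)$, where $\pi$ runs over the permutations of $n$ objects. Each pair gives the atom a momentum $\bfq_j$ at $s_j$ and takes it back at $s_{\pi(j)}$. With $\theta_j(s)=\Theta(s-s_j)-\Theta(s-s_{\pi(j)})$, where $\Theta$ is the step function, and $\mathbf{Q}(s)=\sum_j\theta_j(s)\bfq_j$, this yields
\begin{equation}
\fl \mu_n=\frac{1}{n!}\sum_\pi\int_{[0,1]^n}\rmd^ns\int\prod_{j=1}^nS(\rmd\bfq_j)\,
\exp\left[-it\int_0^1\rmd s\left(\bfk\cdot\mathbf{Q}(s)+\frac{\mathbf{Q}(s)^2}{2}\right)\right].
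\label{eq:mu}
\end{equation}
Thus $\mu_n$ is the average of a phase factor, and $|\mu_n|\le1$.

For the Gaussian spectrum of Ref.~\cite{Signoles2019}, the momentum integrals can be done at every order. Introducing the vector $\ell_j=s_{\pi(j)}-s_j$ and the positive semidefinite matrix $\mathsf{L}_{jl}=\int_0^1\theta_j\theta_l\,\rmd s$, we get
\begin{equation}
\fl \mu_n=\frac{1}{n!}\sum_\pi\int_{[0,1]^n}\rmd^ns\,\det(1+it\mathsf{L})^{-d/2}
\exp\left[-\frac{k^2t^2}{2}\,\ell^{\mathrm T}(1+it\mathsf{L})^{-1}\ell\right].
\label{eq:muG}
\end{equation}

The bound on $\mu_n$ guarantees that the series~(\ref{eq:born}) converges for $|\VR|t<1$. This is not enough to determine $\tauS$: in the classical limit, $\tilde n=1/(1+\VR^2t^2)$ reaches $1/\rme$ only at $|\VR|t\simeq1.31$, where the series diverges. The transform~(\ref{eq:G}) involves all times and produces a further factor $n!$.

\section{Convergent expansion in the strong scattering regime}
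\label{sec:series}

The pole that limits the series~(\ref{eq:born}) lies at an unphysical, imaginary value of $\VR$. We can therefore avoid it by a change of variable.

\subsection{Resummation of the Born series}

The Euler transformation $\zeta=x/(2+x)$ maps the half-plane $\re x>-1$ onto the unit disc. The function $(1+x)\rme^{i\Ek t}\Phi$ is analytic in that half-plane, so its Taylor series in $\zeta$ converges in the whole disc. Near the origin it equals $1+\sum_{j\ge2}(-x)^j(\mu_j-\mu_{j-1})$. Substituting $x=2\zeta/(1-\zeta)$ gives our first main result,
\begin{eqnarray}
\Phi(t,i\VR t)=\frac{\rme^{-i\Ek t}}{1+i\VR t}\left[1+\sum_{n\ge2}h_n(t)\left(\frac{i\VR t}{2+i\VR t}\right)^n\right],
\label{eq:series}\\
h_n=\sum_{j=2}^n(-2)^j{n-1\choose j-1}(\mu_j-\mu_{j-1}).
\label{eq:h}
\end{eqnarray}
With $b=\VR t$, the expansion parameter has modulus $|\zeta|=|b|/\sqrt{4+b^2}<1$. Equation~(\ref{eq:series}) thus holds for every real $\VR$, every $t\ge0$ and every $\bfk$. The coefficient $h_n$ involves only the first $n$ Born coefficients and does not depend on $\VR$. One set of coefficients describes all disorder strengths of both signs.

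To bound the error, we apply Cauchy's inequality on the circle $|\zeta|=1-1/n$. There $|x|\le2n$, $|1+x|\le2n$ and $1-a\ge1/(2n)$, while $|\zeta|^{-n}\le4$. The estimate~(\ref{eq:growth}) then gives
\begin{equation}
|h_n(t)|\le C(1+t)^\nu n^\nu,\qquad \nu=9d+8 .
\end{equation}
Let $\Phi_N$ be the series truncated after $n=N$. For physical values of $x$ we have $\ln(1/|\zeta|)\ge2/(4+b^2)$. Using $\sum_{n>N}n^\nu|\zeta|^n\le|\zeta|^{N/2}\sum_nn^\nu|\zeta|^{n/2}$, we obtain
\begin{equation}
|\Phi-\Phi_N|\le C(1+t)^\nu(4+b^2)^{\nu+1}\exp\left(-\frac{N}{4+b^2}\right).
\label{eq:error}
\end{equation}
The order needed for a given accuracy grows at most as $4+\VR^2t^2$, up to a logarithm.

The convergence is uniform on bounded time intervals. A scattering time defined by a linear fit of $\ln\tilde n$, over any finite window where $\tilde n>0$, is therefore the geometrically converging limit of the same fit applied to $|\Phi_N|^2$. Moreover, the sum of the moduli of the terms in~(\ref{eq:series}) grows only polynomially with $t$. The series can hence be inserted in~(\ref{eq:G}) and integrated term by term. This gives an absolutely convergent expansion of the spectral function, at every energy and any nonzero resolution.

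The relevant parameter is $|\VR|\tauS$, so the expansion is best suited to strong scattering, where this product is smallest. At the $1/\rme$ time of the classical limit, $|\zeta|\simeq0.55$. We stress that~(\ref{eq:error}) establishes convergence and its rate but is not a tight error bar, since we have not optimized $C$ or $\nu$. Also, the cost of evaluating~(\ref{eq:muG}) rises quickly with $n$.

\subsection{Lowest orders and semiclassical limit}

The leading term of~(\ref{eq:series}) already has the exact classical limit, which SCBA misses. For the Gaussian spectrum, the next one follows from $\mu_2=(1+f)/2$, with
\begin{equation}
f(t)=2\int_0^1\rmd u\,\frac{1-u}{(1+2itu)^{d/2}}\exp\left(-\frac{k^2t^2u^2}{1+2itu}\right).
\end{equation}
Then $h_2=-2(1-f)$, and the population at this order is
\begin{equation}
\tilde n_2=\frac{\left|1-2(1-f)\zeta^2\right|^2}{1+b^2}.
\end{equation}
It is finite for all parameters and distinguishes the two signs of the disorder:
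\begin{equation}
\tilde n_2(\VR)-\tilde n_2(-\VR)=-\frac{32\,b^3\,\im f}{(1+b^2)(4+b^2)^2}.
\end{equation}
For $d=2$ and $k=0$ one has $\im f<0$. The decay at this order is then slower for repulsive disorder, which is the trend reported in Ref.~\cite{Signoles2019}.

The coefficients can also be checked at all orders against the semiclassical theory. Averaged over $\pi$ and the $s_j$, the trace of $\mathsf{L}$ equals $(n-1)/3$ and $\ell^{\mathrm T}\ell$ equals $(n-1)/6$. To first order in $t$ and $k^2t^2$, equation~(\ref{eq:muG}) gives $\mu_n\simeq1-(n-1)(idt+\Ek t^2)/6$ for $n\ge1$, whence
\begin{equation}
\rme^{i\Ek t}\,\Phi\simeq\frac{1}{1+x}-\frac{idt+\Ek t^2}{6}\,\frac{x^2}{(1+x)^2}.
\end{equation}
This is the quantum correction of Refs.~\cite{Trappe2015,Prat2016}; see equation~(12) of the latter, where the correlation energy is twice ours. That correction is restricted to $|\VR|t^2\ll1$ and misses the narrow peak of the repulsive spectral function. The full series~(\ref{eq:series}) has no such restriction.

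\section{Sum rules and long-time decay}
\label{sec:rules}

We now turn to results that require no expansion. They come from the absorbing half-plane $\im\VR\le0$, whose boundary joins attractive and repulsive disorder.

\subsection{Sum rule for the self-energy}

Fix any momentum $\bfk$ and any energy $z$ with $\im z>0$. We prove in \ref{app:sumrule} our second main result,
\begin{equation}
\int_{-\infty}^{\infty}\frac{\rmd\VR}{\VR^2}\,\gamma(\VR)=2\pi .
\label{eq:rule}
\end{equation}
The right-hand side does not depend on the energy, the momentum, the dimension or the spatial correlations. These parameters only redistribute a fixed amount of scattering among the disorder amplitudes. In other words, $p(V)=\gamma(V)/(2\pi V^2)$ is a probability density. It determines the whole self-energy through the dispersion relation
\begin{equation}
\Sigma(\VR)=\VR^2\int_{-\infty}^\infty\frac{p(V)\,\rmd V}{V-\VR+i0^+}.
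\label{eq:dispersion}
\end{equation}
The limit $\VR\to0$ relates the two signs of the disorder. Writing the first order Born self-energy as $\VR^2\sigma_{\rm B}(z)$, we find
\begin{equation}
\int_0^\infty\frac{\rmd V}{V^3}\left[\gamma(-V)-\gamma(V)\right]=-2\pi\,\re\sigma_{\rm B}(z).
\label{eq:asym}
\end{equation}
The difference between attractive and repulsive speckle, integrated over all strengths, is thus fixed exactly by the lowest-order energy shift.

The classical limit offers a check of~(\ref{eq:rule}). At a real energy $\mathcal{E}>\Ek$, only $\VR>0$ contributes, and $\bar G=\VR^{-1}\rme^{-y}[\mathrm{Ei}(y)-i\pi]$ with $y=(\mathcal{E}-\Ek)/\VR$ and $\mathrm{Ei}$ the exponential integral. The integral becomes $2\pi\int_{-\infty}^\infty\rmd\,\mathrm{Ei}/(\mathrm{Ei}^2+\pi^2)=2\pi$, as required.

The usual approximations do not satisfy the sum rule. The first order Born approximation has $\gamma\propto\VR^2$, and the integral diverges linearly. At strong disorder, the semicircular SCBA spectral function~\cite{Trappe2015,Signoles2019} gives $\gamma\simeq\sqrt3|\VR|$ at fixed energy, and the integral diverges logarithmically.

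\subsection{Sum rule for the decay of the population}

The measured decay obeys a similar constraint. At fixed $t>0$, the function $\Phi(t,x)$ is analytic for $\re x>0$, continuous up to the boundary, and bounded by~(\ref{eq:contraction}). The Poisson--Jensen inequality~\cite{Garnett} gives, for $y>0$,
\begin{equation}
-\ln|\Phi(t,y)|\ge\frac{y}{\pi}\int_{-\infty}^\infty\rmd b\,\frac{-\ln|\Phi(t,ib)|}{y^2+b^2}.
\label{eq:PJ}
\end{equation}
By~(\ref{eq:born}), the left-hand side is $y+O(y^2)$. We divide by $y$ and let $y\to0$, using monotone convergence since the integrand is nonnegative. With $b=\VR t$, and restoring $\hbar$, we obtain
\begin{equation}
\int_{-\infty}^\infty\frac{\rmd\VR}{\VR^2}\,\Gamma(t,\VR)\le\frac{2\pi}{\hbar}
\qquad\mbox{for all $t>0$ and all $\bfk$}.
\label{eq:ruletime}
\end{equation}
The constant is optimal. Indeed, by~(\ref{eq:classical}) and Fatou's lemma, the lower limit of the integral as $t\to0$ is at least $\int\rmd b\,\ln(1+b^2)/b^2=2\pi$.

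The inequality involves only populations measured after a common hold time, and any finite range of $\VR$ can be used to test it. It relies on the fixed sign of the speckle. For Gaussian-distributed disorder, the classical decay $\tilde n=\rme^{-\VR^2t^2}$ makes the integral infinite. This is a basic difference between the two types of disorder compared in Ref.~\cite{Signoles2019}.

Equation~(\ref{eq:ruletime}) limits the range of any proposed decay law. The strong-disorder SCBA rate is $2\sqrt3|\VR|$~\cite{Signoles2019}. At a given time, $\Gamma$ can reach this value throughout an interval $V_1\le|\VR|\le V_2$ of one sign only if $V_2/V_1\le\rme^{\pi/\sqrt3}\simeq6.1$.

The Born rate for the two-dimensional model of Ref.~\cite{Signoles2019} is $B\VR^2$, with $B=\pi\rme^{-k^2/2}I_0(k^2/2)$ and $I_0$ a modified Bessel function. Suppose that, at some time, $1/\Gamma$ exceeds the Born time by at most $25\%$ for all $|\VR|\le V_c$. Then~(\ref{eq:ruletime}) requires $V_c\le1.25\pi/B$. At $|\VR|=V_c$ this means
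\begin{equation}
k\lS^{\rm Born}=\frac{k^2}{BV_c^2}\ge\frac{0.64}{\pi^2}\,k^2B\simeq0.11\,k\sigma\qquad(k\sigma\gg1).
\end{equation}
No fixed threshold on $k\lS$ can therefore guarantee the Born decay law at all momenta. This is qualitatively consistent with the shifted crossover of Ref.~\cite{Richard2019}. It does not fix the value found there, which comes from fits over time windows that vary with $\VR$.

\subsection{Absence of exponential decay at long times}
\label{subsec:long}

For repulsive disorder the energy is bounded from below, and Khalfin's theorem~\cite{Khalfin1958} forbids an exponential decay at infinite times. That argument says nothing about attractive disorder, whose spectrum is unbounded on both sides. We now transfer the conclusion from one sign to the other. We assume here that the support of $S$ contains a ball, which is true for the Gaussian spectrum.

The function $Z(\beta)=\Phi(-i\beta,\beta)$ is the Laplace transform of the spectral function at $\VR=+1$. Large dark regions of the speckle support states of arbitrarily low energy. We show in \ref{app:dark} that they contribute at every momentum, so that
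\begin{equation}
\lim_{\beta\to\infty}\frac{1}{\beta}\ln Z(\beta)=0 .
\label{eq:Z}
\end{equation}
Applying the Poisson--Jensen inequality first in $x$ and then in $t$ gives
\begin{equation}
-\ln Z(\beta)\ge\frac{\beta^2}{\pi^2}\int_{-\infty}^\infty\rmd t\int_{-\infty}^\infty\rmd b\,
\frac{-\ln|\Phi(t,ib)|}{(\beta^2+t^2)(\beta^2+b^2)} .
\end{equation}
The integrand is nonnegative, so we may keep only $\beta\le t\le2\beta$ and $b=\VR t$ with $|\VR|\le V_0$. In this region the denominator is at most $5(1+4V_0^2)\beta^4$, while $\rmd b=t\,\rmd\VR$ and $-\ln|\Phi|=t\Gamma/2$. Hence
\begin{equation}
\fl \frac{1}{\beta}\int_\beta^{2\beta}\rmd t\int_{-V_0}^{V_0}\rmd\VR\,\Gamma(t,\VR)
\le10\pi^2(1+4V_0^2)\,\frac{-\ln Z(\beta)}{\beta}\;\longrightarrow\;0 .
\end{equation}
Since $V_0$ is arbitrary, Fatou's lemma yields our third result. For every $\bfk$ and almost every real $\VR$,
\begin{equation}
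\liminf_{t\to\infty}\Gamma(t,\VR)=0 .
\label{eq:noexp}
\end{equation}
For these amplitudes, attractive ones included, no exponentially decreasing function bounds $\tilde n(t)$ at all times. The scattering time of a speckle must then be defined on a finite time window, as it is in practice. There is no conflict with the exponential decays observed over about two decades~\cite{Signoles2019}, because~(\ref{eq:noexp}) does not say when the slower regime begins.

\section{Summary and outlook}

We have shown that the decay of a plane wave in a laser speckle can be calculated from the Born coefficients at any disorder strength. The resummed series~(\ref{eq:series}) includes the full statistics of the speckle, treats both signs at once, and converges to the exact survival amplitude and to the spectral function at any nonzero resolution. The limitation of perturbation theory noted in Ref.~\cite{Signoles2019} thus comes from the choice of expansion variable. We have also obtained the exact sum rule~(\ref{eq:rule}) and its sharp counterpart~(\ref{eq:ruletime}), which the Born and SCBA rates violate, and shown that for almost every $\VR$ the exponential decay does not last.

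Several questions remain open. A comparison with the data of Refs.~\cite{Richard2019,Signoles2019} requires a numerical evaluation of the integrals~(\ref{eq:muG}). High orders will be needed for the slow decay in strong repulsive disorder, where $\VR\tauS$ is large, and a tight version of~(\ref{eq:error}) would be valuable there. We have not determined the asymptotic form of $\tilde n(t)$, or whether~(\ref{eq:noexp}) holds for every attractive amplitude. Finally, the relations~(\ref{eq:rule})--(\ref{eq:asym}) give exact tests for the approximate self-energies that enter theories of Anderson localization.

\appendix

\section{Construction and bounds of the averaged propagator}
\label{app:bounds}

We construct $\Phi$ by removing a spatial cutoff, and prove~(\ref{eq:contraction}) and~(\ref{eq:growth}). Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For $R=1,2,4,\dots$ we set $W_R=\chi(\bfr/R)W$ and
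\begin{equation}
M_R=\sup_{r\le4R}W,\qquad D_R=1+\max_{|\alpha|\le4d+4}\,\sup_{r\le4R}|\partial^\alpha W| .
\end{equation}

\emph{Statistics of bright spots.} The ball $r\le4R$ is covered by $O(R^d)$ unit cubes $K$. On each cube, the Sobolev inequality bounds the derivatives of $W$ by the square of a Sobolev norm of $\psi$. Minkowski's inequality and the Gaussian moments then give $\overline{D_R^{\,j}}\le CR^d(Cj)^j$ for $j\ge1$. For $0\le\theta<1$ we next use
\begin{equation}
\sup_K\rme^{\theta W}\le\sum_{\alpha\in\{0,1\}^d}\int_K\rmd\bfr\,|\partial^\alpha\rme^{\theta W}| .
\end{equation}
Each integrand is $\rme^{\theta W}$ times a polynomial of degree at most $2d$ in Gaussian variables, whose $j$-norm is at most $Cj^d$. We apply H\"older's inequality with $j=(1+\theta)/(1-\theta)$, using $\overline{\rme^{\theta'W}}=1/(1-\theta')$ at $\theta'=(1+\theta)/2$. This gives $\overline{\rme^{\theta M_R}}\le CR^d(1-\theta)^{-d-1}$. A second H\"older inequality, with $\theta=(1+a)/2$ and $j=(1+a)/(1-a)$, yields for each fixed integer $l\ge1$
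\begin{equation}
\overline{\rme^{aM_R}D_R^{\,l}}\le CR^d(1-a)^{-l-d-1},\qquad0\le a<1 .
\label{eq:spots}
\end{equation}

\emph{Spreading of a wave packet.} Let $U_R(s)=\exp[s(-itT-xW_R)]$ with $0\le s\le1$ and $\im t\le0$. Its norm on $L^2$ is at most $\rme^{saM_R}$. Take a Schwartz function $\varphi$ and set $v_{\alpha\beta}=\bfr^\alpha\partial^\beta U_R(s)\varphi$, with multi-indices $\alpha,\beta$. This function obeys the same evolution equation as $U_R(s)\varphi$, with a source given by commutators. The commutator with $T$ either lowers $|\alpha|$ by one and raises $|\beta|$ by one, or lowers $|\alpha|$ by two. The commutator with $W_R$ lowers $|\beta|$. In every case the weight $2|\alpha|+|\beta|$ decreases, and the coefficient is at most $C\Lambda$, where $\Lambda=1+|t|+|x|D_R$. Duhamel's formula and induction on the weight give
\begin{equation}
\|(1+r)^nU_R(s)\varphi\|_2\le C\rme^{saM_R}\Lambda^{2n},\qquad n\le2d+2 .
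\label{eq:spread}
\end{equation}
The same bound holds for $U_{2R}$.

\emph{Removal of the cutoff.} The difference $\delta_R=[U_{2R}(1)-U_R(1)]\varphi$ equals
\begin{equation}
\delta_R=-x\int_0^1\rmd s\,U_{2R}(1-s)\,(W_{2R}-W_R)\,U_R(s)\varphi .
\end{equation}
Since $W_{2R}-W_R$ vanishes for $r<R$, the bound~(\ref{eq:spread}) with $n=2d+2$ gives $\|\delta_R\|_2\le C\rme^{aM_R}\Lambda^{4d+5}R^{-2d-2}$. With $n=2d$ it gives $\|(1+r)^{2d}\delta_R\|_2\le C\rme^{aM_R}\Lambda^{4d}$. Two Cauchy--Schwarz inequalities show that $\|\delta_R\|_1$ is at most $C$ times the geometric mean of these two norms. Using~(\ref{eq:spots}) with $l=4d+3$, we conclude that
\begin{equation}
\overline{\|\delta_R\|_1}\le\frac{C}{R}\,\frac{(1+|t|+|x|)^{4d+3}}{(1-a)^{5d+4}} .
\end{equation}
This is summable over $R=1,2,4,\dots$, and so is $\overline{\|\delta_R\|_2}$. The first term $\overline{\|U_1(1)\varphi\|_1}$ obeys the same bound by~(\ref{eq:spread}).

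We choose $\varphi$ Gaussian, so that its Fourier transform $\hat\varphi$ never vanishes. We define $\Phi\hat\varphi(\bfk)$ as the Fourier transform of $\lim_R\overline{U_R(1)\varphi}$. At finite $R$ the potential is bounded, and the Dyson series shows continuity in $(t,x,\bfk)$, analyticity in $x$, and analyticity in $t$ for $\im t<0$. These properties survive the average by dominated convergence. They survive the limit because it is locally uniform. This proves~(\ref{eq:growth}).

\emph{Identification with the physical amplitude.} For $\re x\ge0$, the $U_R(1)$ are contractions. They converge almost surely on a dense set, hence strongly, to a contraction $U$. The same Duhamel estimate shows that $U$ does not depend on where the cutoff is centered. By stationarity, $\overline{U}$ commutes with translations. It is therefore a Fourier multiplier of modulus at most one, with continuous representative $\Phi$. This proves~(\ref{eq:contraction}) and gives its meaning to~(\ref{eq:Phi}), the values at $\re x<0$ being the analytic continuation.

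By the moment bound on $D_R$ and the Borel--Cantelli lemma, $W$ almost surely grows at most linearly. For real $\VR$, $H$ is then essentially self-adjoint on smooth functions of compact support~\cite[Theorem X.38]{RS}, and the cutoff Hamiltonians converge to it in the strong resolvent sense~\cite[Theorem VIII.25]{RS}. Hence $U=\rme^{-iHt}$ for real $t$ and $x=i\VR t$. Likewise $U=\rme^{-\beta(T+W)}$ for $t=-i\beta$ and $x=\beta$.

Finally, locally uniform convergence carries over to the Taylor coefficients in $x$. In the Dyson expansion, each factor $\chi(\bfr/R)$ adds a momentum transfer whose weight has bounded $L^1$ norm and concentrates at zero as $R\to\infty$. The integrand is bounded and continuous, so the coefficients converge to~(\ref{eq:mu}).

\section{Derivation of the sum rule for the self-energy}
\label{app:sumrule}

We fix $z$ with $\eta=\im z>0$ and take $\im\VR\le0$. By~(\ref{eq:contraction}), equation~(\ref{eq:G}) defines $\bar G$ as a function analytic in $z$ and $\VR$, continuous up to real $\VR$ and continuous in $\bfk$. We write $\hat\Sigma=\VR+\Sigma=z-\Ek-1/\bar G$.

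\emph{Sign of the imaginary part.} For a normalized $\varphi$ and $v=(z-T-\VR W_R)^{-1}\varphi$, the positivity of $W_R$ gives
\begin{equation}
-\im\langle\varphi|v\rangle\ge\eta\|v\|^2\ge\eta\,|\langle\varphi|v\rangle|^2 .
\end{equation}
This confines $\langle\varphi|v\rangle$ to a closed disc. The constraint is therefore preserved when we average, remove the cutoff, and concentrate $\varphi$ at momentum $\bfk$. Thus $-\im\bar G\ge\eta|\bar G|^2$. Since $\bar G\sim1/z$ as $z\to i\infty$, the maximum principle in $z$ shows that $\bar G$ never vanishes. It follows that $\hat\Sigma$ is analytic in the lower half-plane of $\VR$ and continuous up to the real axis, with $\im\hat\Sigma\le0$. Its Herglotz representation~\cite{Garnett} gives, at $\VR=-iy$,
\begin{equation}
\frac{-\im\hat\Sigma(-iy)}{y}=c+\frac{1}{2\pi}\int_{-\infty}^\infty\frac{\gamma(V)\,\rmd V}{V^2+y^2},
\label{eq:herglotz}
\end{equation}
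where $c=\lim_{y\to\infty}i\hat\Sigma(-iy)/y$ is real and nonnegative.

\emph{Weak disorder.} The remainder of~(\ref{eq:born}) after second order is at most $C|x|^3$ for all $\re x\ge0$. This follows from $|\mu_n|\le1$ when $|x|\le1/2$, and from~(\ref{eq:contraction}) otherwise. Inserting it in~(\ref{eq:G}) gives, at fixed $z$,
\begin{equation}
\hat\Sigma=\VR+\sigma_{\rm B}\VR^2+O(|\VR|^3).
\label{eq:small}
\end{equation}
Letting $y\to0$ in~(\ref{eq:herglotz}), monotone convergence yields $1=c+\int p(V)\rmd V$.

\emph{Strong disorder.} It remains to show that $c=0$. The functions $i\hat\Sigma(-iy)/y$ are analytic in $z$ and have nonnegative real part. By Montel's theorem their limit $c$ is analytic in $z$. Being real, it is constant. We may thus use~(\ref{eq:herglotz}) at $z=i\epsilon y$, for any $\epsilon>0$, which gives $c\le1/(y|\bar G|)$. At this point
\begin{equation}
y\bar G=-i\int_0^\infty\rmd u\,\rme^{-\epsilon u}\,\Phi(u/y,u)\;\longrightarrow\;-i\int_0^\infty\rmd u\,\frac{\rme^{-\epsilon u}}{1+u}
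\end{equation}
as $y\to\infty$, by~(\ref{eq:classical}) and dominated convergence. The last integral diverges as $\epsilon\to0$. Hence $c=0$, which proves~(\ref{eq:rule}).

Since $c=0$ and $\hat\Sigma(0)=0$, the full Herglotz representation reads
\begin{equation}
\hat\Sigma(\VR)=\int\rmd V\,V^2p(V)\left[\frac{1}{V-\VR}-\frac1V\right].
\end{equation}
Together with $\int p(V)\rmd V=1$, this is~(\ref{eq:dispersion}). Its real part at $\VR=-iy$ gives
\begin{equation}
\re\sigma_{\rm B}+O(y)=\int_0^\infty\rmd V\,\frac{V\,[p(V)-p(-V)]}{V^2+y^2}.
\end{equation}
By~(\ref{eq:small}), $p(V)-p(-V)=O(V)$. Dominated convergence as $y\to0$ then proves~(\ref{eq:asym}).

\section{Low-energy weight of the spectral function}
\label{app:dark}

We prove~(\ref{eq:Z}). Since $Z\le1$, it suffices to show that for each $\mathcal{E}_0>0$ the product $\rme^{\beta\mathcal{E}_0}Z(\beta)$ is bounded from below by a positive constant. Here $H=T+W$. We choose $\omega>0$ with $d\omega/2<\mathcal{E}_0$. We then choose a smooth function $F$ of compact support, with $0\le F\le1$, that vanishes above $\mathcal{E}_0$, equals one at $d\omega/2$, and vanishes at the excited levels of the oscillator of frequency $\omega$. Let $\varphi\ge0$ be smooth, normalized and supported inside the unit cube.

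\emph{Locality.} Following Ref.~\cite{CGT}, we write $F(H)=\int\rmd s\,g(s)\cos(s\sqrt{2H})$ with $g$ a Schwartz function. For any continuous $W\ge0$, the operator $\cos(s\sqrt{2H})$ has norm at most one and propagates at unit speed. The $L^2$ norm of $F(H)\varphi$ outside a ball therefore decreases faster than any power of the radius, uniformly in $W$. In particular $\|(1+r)F(H)\varphi\|_1$ is uniformly bounded, and we can define
\begin{equation}
X(W)=\int\rmd\bfr\,\rme^{i\bfk\cdot\bfr}\,[F(H)\varphi](\bfr).
\end{equation}
Locally uniform convergence of nonnegative potentials implies strong resolvent convergence. Together with the uniform tails, this makes $X$ continuous in $W$.

\emph{Positivity of $\overline{|X|^2}$.} For $W=\omega^2r^2/2$, the function $F(H)\varphi$ is a nonzero multiple of the Gaussian ground state, so $X\ne0$ at every $\bfk$. On a closed ball, the support of the law of $\psi$ is a closed subspace of the continuous functions~\cite{Bogachev}. If it were a proper subspace, some nonzero complex measure $\varrho$ on the ball would satisfy $\int\psi\,\rmd\varrho=0$ almost surely. The Fourier transform of $\varrho$, an entire function, would then vanish on the support of $S$. This is impossible, since that support contains a ball. Every neighborhood of the field $\psi=\omega r/\sqrt2$ thus has positive probability, and $\overline{|X|^2}>0$.

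\emph{Lower bound.} Let $\xi_L=L^{-d/2}\xi(\bfr/L)\rme^{i\bfk\cdot\bfr}$, with $\xi$ smooth, normalized and of compact support. The translates $\varphi_\bfj=\varphi(\cdot-\bfj)$, $\bfj\in\mathbb{Z}^d$, are orthonormal. From $\rme^{-\beta H}\ge\rme^{-\beta\mathcal{E}_0}F(H)^2$ and Bessel's inequality,
\begin{equation}
\langle\xi_L|\rme^{-\beta H}|\xi_L\rangle\ge\rme^{-\beta\mathcal{E}_0}\sum_\bfj\left|\langle F(H)\varphi_\bfj|\xi_L\rangle\right|^2 .
\end{equation}
By the uniform $L^1$ bound, each overlap has modulus $L^{-d/2}\left[|\xi(\bfj/L)X(W(\cdot+\bfj))|+O(1/L)\right]$. We keep the $O(L^d)$ sites with $\bfj/L$ in the support of $\xi$, average over the disorder, and let $L\to\infty$. The left-hand side tends to $Z(\beta)$, because $\Phi$ is bounded and continuous in $\bfk$. By stationarity we obtain $Z(\beta)\ge\rme^{-\beta\mathcal{E}_0}\,\overline{|X|^2}$, which completes the proof.

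\end{document}
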